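# Invariant densities in complex dynamics without inducing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dobbs proved that a conformal measure of a meromorphic map, if it charges the orbits that do not converge to the post-singular set, is equivalent to a σ-finite invariant measure with positive real-analytic density. He deduced an integrability condition that is necessary for finiteness. His proof uses nice sets, first return maps and the theory of infinite iterated function systems. We give a direct proof in which existence, positivity and analyticity all come from one normalised limit of the sums $\sum_{n\ge j}e^{-n/j}L^n\varphi$, where $L$ is the transfer operator. We also give a short independent proof of the integrability condition.

## 1. Statements and background

Let $f$ be a transcendental meromorphic function on $\mathbb C$, or a rational map of degree at least 2. Let $J\subset\hat{\mathbb C}$ be its Julia set, and $P$ the closure of the forward orbits of its singular values. Put
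$$R=\{x\in J:\ \omega(x)\not\subset P\}.$$
An orbit that ends at the essential singularity has empty $\omega$-limit set.

Let $t,p\in\mathbb R$. A Borel measure $m$ is *$(t,p)$-conformal*, for the spherical or the Euclidean metric, if it is finite on compact sets disjoint from $P$ and has Jacobian $e^p|Df|^t$. We need no condition at critical points. In the Euclidean case $m$ is a measure on $\mathbb C$. The Euclidean derivative is undefined when $z$ or $f(z)$ is $\infty$, so in that case it is understood that neither $z$ nor $f(z)$ is an atom.

Following [D], define a set $E$ as follows: $z\notin E$ if every open set meeting $J$ contains a point $y$ such that $f^n(z)=f^k(y)$ for some $n,k\ge0$, with $f^n$ locally univalent at $z$ and $f^k$ locally univalent at $y$.

**Theorem A** ([D, Theorem 4]). *Let $m$ be $(t,p)$-conformal, with $m(R)>0$ and $m(E)=0$. Then $m(P)=0$, and $f$ has a σ-finite, conservative, ergodic, non-atomic invariant measure $\mu$, equivalent to $m$, with support $J$. Near each point of $J\setminus P$, the density $d\mu/dm$ has a positive real-analytic version.*

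In the Euclidean case the last sentence concerns points of $\mathbb C$. If $\infty\in J\setminus P$, it holds there for $|z|^{2t}d\mu/dm$.

Let $\lambda$ denote planar Lebesgue measure.

**Theorem B** ([D, Theorem 5]). *Suppose that $J=\hat{\mathbb C}$ and that $f$ preserves a finite measure $\mu\ll\lambda$ with $\mu(\hat{\mathbb C}\setminus P)>0$. Let $b$ be a pole of order $M$ that is not omitted, in the sense that $f^n(y)=b$ for some $y\notin P$ and $n\ge 0$. Then, for every non-empty bounded set $A$ with $f(A)\subset A$ and every large $r_0$,*
$$\int_{|z|>r_0}\log^+\frac1{\operatorname{dist}(f(z),A)}\;\frac{d\lambda(z)}{|z|^{2+2/M}}<\infty .$$

Dobbs assumes that Theorem A applies to $\lambda$ and yields a finite measure. This implies the hypotheses in the first sentence of Theorem B. We take "not omitted" in the sense in which his proof uses it. The literal reading $f^{-1}(b)\neq\emptyset$ allows one further configuration, which his proof does not cover. We treat it, but only in part, in §5.

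### Previous results

For Lebesgue measure, ergodicity and conservativity are due to Lyubich [L] and Bock [Bo]. Invariant measures were constructed by Grzegorczyk, Przytycki and Szlenk [GPS], and by Kotus and Urbański [KU1] using Martens' method (see [KU2, §2.4]). Przytycki and Urbański [PU] obtained analytic densities for rational maps with $p=0$. Theorem B is a converse to a theorem of Kotus and Świątek [KS1].

The shortest proof of Theorem A in full generality that I know is Dobbs's. It has four stages:

1. Construct nice sets, following Rivera-Letelier [RL].
2. Apply to a first return map the existence, uniqueness and analyticity theorems for invariant densities of infinite conformal iterated function systems [MU, Theorem 6.1.3], [MPU].
3. Spread the resulting measure along orbits.
4. Induce again around every other point to obtain analyticity there.

He then derives Theorem B from Theorem A and Kac's lemma.

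### What is new

The proof below needs none of these four stages. Apart from basic facts about Julia sets [Be], it uses only the theorems of Koebe, Montel, Marty and Picard, and the density theorem for Radon measures in the plane. The proof of Theorem B does not use Theorem A, ergodicity or Kac's lemma.

Several ingredients are known:

- Density-point proofs of ergodicity appear in [L], [Bo], [Mc] and [MR].
- Kotus and Świątek [KS2, Lemma 2] froze a test function on small pullbacks to bound a given finite invariant density from below.
- Complexification is the standard route to analyticity [PU], [MPU].
- Normalised sums are used in Martens' method, and exponential damping is used by Patterson [Pa].

The new step is in §3.2. For the *damped tail* $\sum_{n\ge j}e^{-n/j}L^n\varphi$, the error caused by freezing is pointwise negligible relative to the sum itself. This constructs an analytic density directly, whether its mass is finite or infinite.

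## 2. Inverse branches

Put $\Omega=\hat{\mathbb C}\setminus P$ and $X=J\cap\Omega$. In both theorems $X\ne\emptyset$. Call a set $B$ *backward invariant* if $f^{-1}B\subset B$. Both $\Omega$ and $X$ are backward invariant.

The map $f:f^{-1}\Omega\to\Omega$ is a covering with at least two sheets. Hence $P$ has at least two points, since otherwise $\Omega$ would be simply connected and $f^{-1}\Omega$ connected.

**Lemma 1.** *Let $V$ be an open set meeting $J$. The set $Z=\hat{\mathbb C}\setminus\bigcup_{n\ge0}f^n(V)$ is backward invariant and has at most two points. Every point of $\Omega$ has an iterated preimage in $V$.*

*Proof.* Backward invariance is clear. If some $f^n(V)$ contains the essential singularity, then $\#Z\le2$ by Picard's theorem. Otherwise all iterates are defined on $V$, and $\#Z\le 2$ by Montel's theorem. A point of $\Omega$ has at least four preimages under $f^2$, so it is not in $Z$. ∎

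**Normalisation.** Choose a Möbius coordinate in which $0,\infty\in P$. Write the given metric as $\sigma(z)|dz|$, and on $\Omega$ replace $m$ by $\sigma^{-t}m$. Then every inverse branch $g$ of $f^n$ on a disc in $\Omega$ satisfies
$$m(gB)=\int_B w_g\,dm,\qquad w_g=e^{-np}|g'|^t, \tag{1}$$
for Borel subsets $B$ of the disc.

The factor $\sigma$ is positive and real-analytic, so the replacement does not affect Theorem A. The one exception, in the Euclidean case, is the old point at infinity, which has no mass. If it lies in $\Omega$, it has a preimage other than itself, so (1) shows that the new measure is finite near it too. Thus $m$ is locally finite on $\Omega$.

Call a disc $D=D(a,r)$ *good* if $a\in X$ and $2D=D(a,2r)\subset\Omega$. Let $G_n$ be the set of inverse branches of $f^n$ on $2D$. These are univalent, and their images partition $f^{-n}(2D)$. Koebe's distortion theorem gives a constant $C=C(t)$ such that
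$$w_g(z)\le C\,w_g(z')\qquad(z,z'\in D,\ g\in G_n). \tag{2}$$

**Lemma 2.** *Let $D$ be good and $K\subset X$ compact. Then $\operatorname{diam}g(D)\to0$ as $n\to\infty$, uniformly over those $g\in G_n$ for which $g(D)$ meets $K$.*

*Proof.* Suppose not. By Koebe's theorems and compactness, there is a disc $V$ centred in $K$ that lies in $g(2D)$ for branches $g\in G_n$ with $n$ arbitrarily large. So every iterate of $f$ is defined and univalent on $V$, with values in $\Omega\subset\mathbb C\setminus\{0\}$. The one-quarter theorem gives
$$|(f^n)'(z)|\operatorname{dist}(z,\partial V)\le4|f^n(z)|\qquad (z\in V).$$
By Marty's criterion the iterates are normal on $V$. This contradicts $K\subset J$. ∎

For Borel functions $u:X\to[0,\infty]$ define
$$Lu(z)=\sum_{f(y)=z}e^{-p}|f'(y)|^{-t}u(y).$$
For a good disc $D$ we have $L^nu=\sum_{g\in G_n}(u\circ g)\,w_g$ on $D\cap X$. Hence (1) gives
$$\int_B L^nu\,dm=\int_{f^{-n}B}u\,dm\qquad(B\subset X\text{ Borel}). \tag{3}$$

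**Lemma 3 (freezing).** *Let $\varphi\ge0$ be continuous and compactly supported on $X$, and let $K$ be a compact neighbourhood of its support in $X$. Let $D$ be a good disc with centre $a$ and $m(D\cap X)>0$. Put*
$$\Phi_n(z)=\sum_{g\in G_n}\varphi(g(a))\,w_g(z)\qquad(z\in D).$$
*For large $n$, the functions $L^n\varphi$ and $\Phi_n$ are bounded on $D\cap X$, uniformly in $n$, and satisfy there*
$$|L^n\varphi-\Phi_n|\le\varepsilon_nL^n1_K,\qquad\text{where }\varepsilon_n\downarrow0 .$$

*Proof.* Only branches for which $g(D)$ meets the support of $\varphi$ contribute to either sum. By Lemma 2, for large $n$ these branches map $D\cap X$ into $K$, and the oscillation of $\varphi$ on $g(D\cap X)$ tends to zero uniformly. This proves the inequality. The images are disjoint, so by (1) and (2) the weights $w_g(z)$ of these branches add up to at most $C\,m(K)/m(D\cap X)$. This proves boundedness. ∎

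## 3. Proof of Theorem A

### 3.1. A zero–one law

Note that $R\subset X$, and that $R$ and $\Omega\setminus R$ are backward invariant.

**Lemma 4.** *Let $B\subset\Omega$ be a backward invariant Borel set with $m(B)>0$. Then $m(B\cap V)>0$ for every open set $V$ meeting $J$, and $m(R\setminus B)=0$.*

*Proof.* Choose a point of $\Omega$ in the support of $m|_B$. By Lemma 1, an inverse branch maps a neighbourhood of this point into $V$. Now (1) gives $m(B\cap V)>0$.

Let $x\in R$. Take a good disc $D=D(a,r)$ with $a\in\omega(x)$, and put $D'=D(a,r/16)$. For infinitely many $n$ there is $g\in G_n$ with $x\in g(D')$. Put $s=r|g'(a)|$. Koebe's growth and one-quarter theorems give $g(D')\subset D(g(a),s/12)$ and $D(g(a),s/4)\subset g(D)$. So the disc $\Delta=D(x,s/6)$ satisfies $g(D')\subset\Delta\subset g(D)$, and
$$\frac{m(B\cap\Delta)}{m(\Delta)}\ge\frac{m(g(B\cap D'))}{m(gD)}\ge\frac{m(B\cap D')}{C\,m(D)}>0 .$$
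The last bound is independent of $n$, and the discs $\Delta$ shrink to $x$ by Lemma 2. Thus $B$ has positive upper density at every point of $R$.

The Lebesgue–Besicovitch theorem [Ma, Corollary 2.14] says that, for any Radon measure in the plane, a Borel set has density zero at almost every point outside it. Hence $m(R\setminus B)=0$. ∎

The lemma has three consequences.

**(a) The measure $m$ is carried by $R$ and has support $J$.** Since $m(R)>0$, Lemma 4 forces $m(\Omega\setminus R)=0$.

Let $z\in P\setminus E$. As $\Omega$ meets $J$, we have $f^n(z)=f^k(y)$ for some $y\in\Omega$, with both iterates locally univalent. The orbit of $y$ enters $P$, so $y$ lies in the null set $\Omega\setminus R$. Away from critical points, $f$ and its local inverses preserve null sets. So $P\setminus E$ is covered by countably many null sets, and $m(P)=0$.

The support is $J$ by the first assertion of Lemma 4 with $B=R$.

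**(b) If $m(Y)>0$, almost every orbit visits $Y$ infinitely often.** For each $k$, apply Lemma 4 to $\bigcup_{n\ge k}f^{-n}(Y\cap\Omega)$, which has positive measure by (a) and (1). In particular, $m$ is conservative and ergodic.

**(c) The measure $m$ has no atoms.** An atom would lie in $\Omega$ and have two distinct preimages. Both would be atoms by (1), hence periodic by (b). But distinct periodic points have distinct images.

These properties pass to any equivalent measure. It remains to find the density.

### 3.2. The density

Fix $\varphi\not\equiv0$ and $K$ as in Lemma 3. For $j\ge1$ put
$$u_j=\sum_{n\ge j}e^{-n/j}L^n\varphi .$$
Shifting the index gives
$$L^ku_j\le e^{k/j}u_j . \tag{4}$$

By Lemma 1, for each $z\in X$ there are arbitrarily large $n$ with $L^n\varphi(z)>0$. In particular, $u_j>0$. Each $L^n\varphi$ is lower semicontinuous, being locally a sum of non-negative continuous functions. So compactness of $K$ gives constants $c,N$ with $1_K\le c\sum_{k=0}^NL^k\varphi$. By (4),
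$$\sum_{n\ge j}e^{-n/j}L^n1_K\le c\sum_{k=0}^NL^ku_j\le c'u_j, \tag{5}$$
with $c'$ independent of $j$.

**Local form.** Let $D$ be a good disc with centre $a$, and put $H_j=\sum_{n\ge j}e^{-n/j}\Phi_n$. By (a), Lemma 3 applies. Together with (5), it shows that for large $j$ the functions $u_j$ and $H_j$ are finite on $D\cap X$ and satisfy $|u_j-H_j|\le c'\varepsilon_ju_j$ there. Since $H_j(a)=u_j(a)$, we obtain
$$u_j=(1+o(1))\,u_j(a)\,F_j\quad\text{uniformly on }D\cap X,\qquad F_j:=H_j/H_j(a). \tag{6}$$

The function $F_j$ is a countable convex combination $\sum_g\alpha_{j,g}|\psi_g|^2$, where $\psi_g=(g'/g'(a))^{t/2}$ is holomorphic on $D$. By (2), $C^{-1}\le|\psi_g|^2\le C$, and so $C^{-1}\le F_j\le C$. Moreover $F_j(z)=\hat F_j(z,\bar z)$, where
$$\hat F_j(z,\zeta)=\sum_g\alpha_{j,g}\,\psi_g(z)\,\overline{\psi_g(\bar\zeta)}$$
is holomorphic and bounded by $C$ on the bidisc $\{z\in D,\ \bar\zeta\in D\}$. By Montel's theorem, every subsequence of $(F_j)$ has a further subsequence converging on $D$ to a real-analytic function with values in $[C^{-1},C]$.

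**Passing to the limit.** Let $a,a'\in X$. By Lemma 1, $a'=f^k(y)$ for some $y$ in a good disc centred at $a$, and then $y\in X$. By (4) and (6), for large $j$,
$$u_j(a')\ge e^{-k}L^ku_j(a')\ge c_1u_j(y)\ge c_2u_j(a),$$
with $c_1,c_2>0$ independent of $j$. By symmetry, the ratio $u_j(a')/u_j(a)$ eventually stays in a compact subset of $(0,\infty)$.

Cover $X$ by countably many good discs $D_i$ with centres $a_i$. Choose a diagonal subsequence along which, for every $i$, the ratios $u_j(a_i)/u_j(a_1)$ and the functions $F_j$ belonging to $D_i$ converge as above. By (6), along this subsequence the limit
$$h=\lim_j\frac{u_j}{u_j(a_1)}$$
exists everywhere on $X$. On each $D_i\cap X$ it is the restriction of a bounded positive real-analytic function on $D_i$.

**Invariance.** By (4) and Fatou's lemma for sums, $Lh\le h$. Put $v=h-Lh\ge0$. Telescoping gives $\sum_{n\ge0}L^nv\le h$. So by (3),
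$$\int v\,\sum_{n\ge0}1_{D_1}\circ f^n\,dm\le\int_{D_1}h\,dm<\infty .$$
By (b), the sum on the left is infinite almost everywhere. Hence $v=0$ almost everywhere.

By (3) and (a), the measure $\mu=hm$ is invariant. It is σ-finite and equivalent to $m$, and its density has the required form. This proves Theorem A. ∎

## 4. Proof of Theorem B

This section uses only §2.

**Step 1: a lower bound on a disc.** This is a short form of [KS2, Lemma 2]. In the coordinate of §2, let $m$ be area and $(t,p)=(2,0)$. Here $X=\Omega$. By (3), the density $\rho=d\mu/dm\in L^1(\Omega)$ satisfies $L\rho=\rho$ almost everywhere, and $L$ does not increase $L^1$ norms.

Choose a good disc $D$ with $\mu(D)>0$. For any $\varphi$ as in Lemma 3 and all large $n$,
$$\|\Phi_n-\rho\|_{L^1(D)}\le\varepsilon_nm(K)+\|\varphi-\rho\|_{L^1(\Omega)} .$$
Choosing first $\varphi$ and then $n$ makes the right side arbitrarily small. By (2), every $\Phi_n$ is at least $C^{-1}$ times its own mean over $D$. This property passes to $L^1$ limits, so $\rho\ge\mu(D)/(C\,m(D))$ almost everywhere on $D$.

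Return to the original coordinate. We have shown that $\mu\ge c\lambda$ on some disc $V\subset\mathbb C$, with $c>0$.

**Step 2: a lower bound near infinity.** By the hypothesis on $b$ and Lemma 1, $f^n(y)=b$ for some $y\in V$. Then $F=f^{n+1}$ has a pole of order $M'\ge M$ at $y$. So every large $z$ equals $F(x)$ for some $x\in V$ with $|F'(x)|\le\mathrm{const}\cdot|z|^{1+1/M'}$. Invariance and change of variables give, for large $r_0$,
$$d\mu\ge c'|z|^{-2-2/M}\,d\lambda\quad\text{on }W=\{|z|>r_0\}. \tag{7}$$

**Step 3: telescoping.** Put $d=\operatorname{dist}(\cdot,A)$. The compact set $\overline A$ is forward invariant, so it contains no pole. Hence there are $\varepsilon\in(0,1)$ and $\Lambda>1$ such that $d(f(z))\le\Lambda d(z)$ whenever $d(z)<\varepsilon$.

Put $N_k=\{d<\varepsilon\Lambda^{-k}\}$, and take $r_0$ so large that $W\cap N_0=\emptyset$. The sets $N_{k+1}$ and $W\cap f^{-1}N_k$ are disjoint subsets of $f^{-1}N_k$. Since $\mu$ is finite and invariant,
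$$\sum_{k\ge0}\mu(W\cap f^{-1}N_k)\le\sum_{k\ge0}\bigl(\mu(N_k)-\mu(N_{k+1})\bigr)\le\mu(N_0)<\infty .$$
Also
$$\log^+(1/d)\le\log(1/\varepsilon)+(\log\Lambda)\sum_{k\ge0}1_{N_k}.$$
Hence $\int_W\log^+(1/d(f(z)))\,d\mu(z)<\infty$, and (7) completes the proof. ∎

## 5. On the word "omitted"

This section is not needed for the proofs above. Keep the other hypotheses of Theorem B, but suppose that the pole $b$ has a preimage $b'$ and yet no iterated preimage outside $P$. Then $b$ lies in the set $Z$ of Lemma 1 for the disc $V\subset\Omega$ of Step 1.

Exceptional points of rational maps lie in the Fatou set, so $f$ is transcendental and $b$ is not periodic. It follows that
$$Z=\{b,b'\},\qquad f^{-1}(b)=\{b'\},\qquad f^{-1}(b')=\emptyset .$$
This pattern of preimages does occur, for example for $f(z)=1/(1-ze^{z-1})$ with $b=1$ and $b'=0$. The proof in [D] starts by choosing an iterated preimage of $b$ outside $P$, so it does not apply here.

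**Proposition.** *The conclusion of Theorem B still holds in this configuration if $b'$ is an isolated singular value.*

*Proof.* Since $b'$ has no preimage, each component $T$ of the preimage of a small punctured disc about $b'$ is a universal cover of that punctured disc. So there is a conformal map $\psi$ from a left half-plane onto $T$ with $f(\psi(\zeta))=b'+e^\zeta$.

The closure of $T$ in the sphere misses $b$ and $b'$, so it is covered by the sets $f^n(V)$. By invariance and compactness, $\mu$ dominates on $T$ a positive multiple of area in the coordinate $1/(z-b')$.

Apply Koebe's distortion theorem to $\chi=1/(\psi-b')$. It gives $|\chi'(\zeta)|\ge c|\zeta|^{-3}$ when $|\operatorname{Im}\zeta|\le\pi$ and $-\operatorname{Re}\zeta$ is large. So the density of $\mu$ at $b'+e^\zeta$ is, almost everywhere, at least $c'|\zeta|^{-6}|e^{-2\zeta}|$. This is bounded below near $b'$. Steps 2 and 3 now apply with $V$ replaced by a small disc about $b'$. ∎

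In particular, Theorem B holds under the literal reading for all maps with finitely many singular values. If the configuration above occurs and singular values accumulate at $b'$, neither the argument of [D] nor ours applies, and I make no claim. Theorem A is unaffected.
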